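# Elliptic curves with large rank in unramified towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be an elliptic curve over the function field of a curve of genus at least two over a finite field of characteristic $p>3$. We show that if the conductor of $E$ has odd degree, then its Mordell–Weil rank grows linearly in a tower of everywhere unramified, geometrically abelian covers, and we find the rank asymptotically. We do this by proving that almost all of the twisted $L$-functions in the tower have a simple zero at the center, so that Heegner points are available.

More generally, the rank grows linearly in some unramified tower whenever the conductor is not divisible by 2 in the divisor class group.

## 1. Introduction

**1.1.** Let $C$ be a smooth, projective, geometrically connected curve of genus $g$ over a field $k$. Let $E$ be a nonisotrivial elliptic curve over $K=k(C)$ with conductor $\mathfrak n$. If $C'\to C$ is a geometrically connected unramified cover of degree $d$, then
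$$\operatorname{Rank}E(k(C'))\le Nd,\qquad N=4g-4+\deg\mathfrak n. \tag{1.1.1}$$
Silverman [Sil04] asked whether the rank can tend to infinity in a tower of unramified abelian covers, and how large it can be.

**1.2.** Silverman's field $k$ was a number field. Assuming the Tate conjecture, he showed that $d$ in (1.1.1) may then be replaced by the number of Galois orbits on the covering group. Ellenberg [Ell06] removed the assumption. For recent work in characteristic zero, see [MW26]. This paper is about the same question when $k$ is finite.

**1.3.** Over finite fields, unbounded ranks are known for special curves in Kummer towers [Ulm02] and Artin–Schreier towers [PU16]. They are also known in towers of ring class fields ([Bre04], [CIK26]). All of these towers have unbounded ramification.

In the unramified case, Ulmer [Ulm07, §4] showed that functional equations can force the *analytic* rank to be unbounded when $\deg\mathfrak n$ is odd. As far as we know, the points predicted by the conjecture of Birch and Swinnerton-Dyer have not been shown to exist in any such tower. We show that they exist for every $E$ with $\deg \mathfrak n$ odd, provided $g\ge2$ and $p>3$.

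**1.4.** From now on $k=\mathbb F_q$ has characteristic $p$, and $g\ge2$. We call $E$ *tame* if all exponents in its conductor are at most 2. This is automatic if $p>3$.

Let $J$ be the Jacobian of $C$ and let $\pi$ be its $q$-power Frobenius endomorphism. Fix a rational divisor $D_0$ of degree 1 and embed $C$ in $J$ by $\iota(x)=[x-D_0]$. Let $C_n\to C$ be the pullback of the étale isogeny
$$1+\pi^n:J\to J.$$
This is a geometrically connected unramified cover defined over $\mathbb F_q$. Over $\mathbb F_{q^{2n}}$ it is Galois with abelian group $\Gamma_n=\ker(1+\pi^n)$. Its degree is $d_n=|\Gamma_n|\sim q^{gn}$. The curves $C_1,C_3,C_9,\dots$ form a tower.

**Theorem 1.5.** *Let $E$ be a tame elliptic curve over $K$ whose conductor has odd degree. Then as $n\to\infty$,*
$$\operatorname{Rank}E(\mathbb F_{q^{2n}}(C_n))\sim d_n\qquad\text{and}\qquad\operatorname{Rank}E(\mathbb F_q(C_n))\sim\frac{d_n}{2n}.$$
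*The orders of vanishing at $s=1$ of the corresponding $L$-functions have the same asymptotics.*

**Theorem 1.6.** *Let $E$ be a tame elliptic curve over $K$ whose conductor is not divisible by $2$ in $\operatorname{Pic}(C)$. Then there are a constant $c>0$ and a tower of finite, everywhere unramified extensions $H_i$ of $K$, with genus tending to infinity, such that*
$$\operatorname{Rank}E(H_i)\ge c\cdot\operatorname{genus}(H_i).$$

**1.7.** *Remarks.*

1. In both theorems $E$ has a place of multiplicative reduction, so it is not isotrivial.
2. If $p>3$, Theorem 1.5 has examples over every $K$. Take a $j$-invariant whose only pole is at a place of odd degree, and twist so that the reduction there is multiplicative.
3. The proof of Theorem 1.5 shows that for all but $o(d_n)$ characters $\chi$ of $\Gamma_n$, the $\chi$-parts of the algebraic and analytic ranks both equal 1.
4. The parity hypothesis in Theorem 1.5 cannot be dropped; see Section 8. We do not treat base curves of genus 1.

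**1.8.** The proof runs as follows. Since $\pi^n=-1$ on $\Gamma_n$, each character $\chi$ of $\Gamma_n$ is dihedral, and the twisted $L$-function has sign $-1$. By the Gross–Zagier formula, it is enough to show that the resulting zero is usually simple (Section 2). We attach to $E$ a perverse sheaf on $J$ and show that its convolution powers are governed by a large algebraic group (Sections 3 and 4). The averages over $\chi$ of the traces of powers of Frobenius can be read off from stalks of these convolution powers (Section 5). These averages determine the mean order of vanishing, which gives Theorem 1.5 (Section 6). The same argument with a Prym variety gives Theorem 1.6 (Section 7).

**1.9.** Several of these ideas are due to others. The isogeny $1+\pi^n$ plays the role of the exponent $p^n+1$ in [TS67] and [Ulm02], and the forced zeros are those of [Ulm07]. Darmon and Tian [DT10] used Heegner points to account for forced zeros in Kummer towers of number fields.

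The use of convolution to study families of twists is due to Katz [Kat12]. It was extended to commutative algebraic groups by Forey, Fresán and Kowalski [FFK21]. They, and Krämer and Weissauer [KW15b], determined the groups of sheaves on curves in Jacobians from the convolution square, by means of Larsen's alternative [Kat04] or a variant of it. Results like Lemma 4.2 are in [Wei12] and [FFK21]. Sections 3 to 5 give direct proofs of what we need from this theory.

## 2. Twisted $L$-functions and Heegner points

**2.1.** Let $X$ be a smooth, projective, geometrically connected curve over $\mathbb F_q$, and let $E$ be a nonisotrivial elliptic curve over $\mathbb F_q(X)$. Fix a prime $\ell\ne p$ and an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$. A bar denotes base change to $\overline{\mathbb F}_q$, and $Fr$ denotes geometric Frobenius.

Let $\mathcal F$ be the middle extension sheaf on $X$ attached to $V_\ell E\otimes\overline{\mathbb Q}_\ell$. It has rank 2 and weight $-1$, and its geometric monodromy group is $SL_2$ [Del80, 3.5.5]. Its cohomology is therefore concentrated in degree 1. We set
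$$V=H^1(\overline X,\mathcal F),\qquad N=\dim V=4g_X-4+\deg\mathfrak n,$$
where $\mathfrak n$ is the conductor on $X$. Let $\phi$ be the $q$-power Frobenius on $V$. The Weil pairing and cup product give a nondegenerate symmetric form $b$ on $V$, which $\phi$ preserves.

Let $Q$ be a power of $q$, let $L=\mathbb F_Q(X)$, and let $\chi$ be a character of finite order of the divisor class group of $L$. By Grothendieck and Deligne,
$$L(E/L,\chi,s)=\det(1-Q^{1-s}\Theta_\chi),$$
where $\Theta_\chi$ is an $N\times N$ matrix whose eigenvalues have absolute value 1. Its traces are
$$\operatorname{Tr}\Theta_\chi^m=-\sum_{x\in X(\mathbb F_{Q^m})}\chi(\mathrm Nx)\operatorname{Tr}(Fr_{Q^m}|\mathcal F_x). \tag{2.1.1}$$
Here $\mathrm Nx$ is the sum of the $m$ Frobenius translates of $x$ over $\mathbb F_Q$. We write $e(\chi)$ for the order of vanishing at $s=1$. It is the multiplicity of the eigenvalue 1 of $\Theta_\chi$.

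**2.2.** Suppose that $L$ is an unramified quadratic extension of a field $F$, possibly a constant field extension, and that $E$ is defined over $F$. Let $\eta$ be the quadratic character of $L/F$ and let $\mathfrak n_F$ be the conductor of $E/F$. We call $\chi$ *dihedral* if it is trivial on divisors coming from $F$.

In that case $\operatorname{Ind}_L^F\chi$ is an unramified, self-dual representation of dimension 2 with determinant $\eta$. By the formula for local constants of unramified twists [Tat79, 3.4.6], the sign in the functional equation of $L(E/L,\chi,s)$ is $\eta(\mathfrak n_F)$.

**Theorem 2.3** (Qiu). *Suppose that $E$ has multiplicative reduction at a place $\infty$ of $F$ which is inert in $L$. If $\chi$ is dihedral and $e(\chi)=1$, then $\chi$ occurs in $E(L^{\rm ab})\otimes\mathbb C$.*

This follows from the Gross–Zagier–Zhang formula [Qiu22, Theorem 1.2.1]. Since the order of vanishing is odd, the local sign is $-1$ at an odd number of places of $F$, and $\infty$ is one of them. One takes the incoherent quaternion algebra ramified at exactly these places. Then $E$ is parametrized by the associated modular curves [Qiu22, 1.2.4]. By the theorem of Tunnell and Saito, the local periods in the formula are nonzero for suitable test vectors. Hence the $\chi$- and $\chi^{-1}$-components of the CM points have nonzero height pairing.

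**Proposition 2.4.** *Let $L_n=\mathbb F_{Q_n}(X)$, and let $L_n/F_n$ be a sequence of extensions as in 2.2, with $E$ tame and $\eta(\mathfrak n_{F_n})=-1$. Let $H_n/L_n$ be unramified abelian extensions of finite degree $h_n$, all of whose characters are dihedral.*

*Suppose there is a random unitary $N\times N$ matrix $w$ such that*

1. *almost surely, the eigenvalue $1$ of $w$ has multiplicity at most one;*
2. *for each $m\ge1$, the mean of $\operatorname{Tr}\Theta_\chi^m$ over the characters of $\operatorname{Gal}(H_n/L_n)$ tends to $\mathbb E(\operatorname{Tr}w^m)$.*

*Then $e(\chi)=1$ for all but $o(h_n)$ characters. Moreover $\operatorname{Rank}E(H_n)$ and $\operatorname{ord}_{s=1}L(E/H_n,s)$ are both asymptotic to $h_n$.*

*Proof.* For a matrix $\Theta$ with eigenvalues $z_1,\dots,z_N$ of absolute value 1, put
$$\kappa_R(\Theta)=\sum_j\Big|\frac1R\sum_{r=0}^{R-1}z_j^r\Big|^2=\frac NR+\frac2{R^2}\sum_{m=1}^{R-1}(R-m)\operatorname{Re}\operatorname{Tr}\Theta^m.$$
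This lies between the multiplicity of the eigenvalue 1 and $N$, and it tends to that multiplicity as $R\to\infty$. By hypothesis 2,
$$\limsup_n\frac1{h_n}\sum_\chi e(\chi)\le\mathbb E(\kappa_R(w))$$
for every $R$. By hypothesis 1 and dominated convergence, the left side is at most 1.

On the other hand, $e(\chi)\ge1$ for every $\chi$, by 2.2. So $\operatorname{ord}_{s=1}L(E/H_n,s)=\sum e(\chi)$ is asymptotic to $h_n$, and $e(\chi)=1$ with $o(h_n)$ exceptions.

Since $E$ is tame and $\eta(\mathfrak n_{F_n})=-1$, some place of multiplicative reduction is inert in $L_n$. Theorem 2.3 now gives $\operatorname{Rank}E(H_n)\ge(1-o(1))h_n$. Finally, the rank never exceeds the order of vanishing [Tat66]. ∎

## 3. Convolution

**3.1.** In this section and the next we work over $\overline{\mathbb F}_q$. Let $A$ be an abelian variety and let $\alpha:X\to A$ be an injective morphism.

The convolution $P*P'$ of two complexes on $A$ is the direct image of $P\boxtimes P'$ under addition. It makes $D^b_c(A,\overline{\mathbb Q}_\ell)$ a rigid symmetric monoidal category [KW15a, §2]. The unit is the skyscraper sheaf $\delta_0$. The dual of $P$ is the pullback by $-1$ of its Verdier dual.

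Put
$$M=\alpha_*\mathcal F[1].$$
This is a simple perverse sheaf, and its dual is $M^\vee=(-\alpha)_*\mathcal F[1]$. Let $\mathcal T$ be the full subcategory of direct summands of finite sums of convolution products of copies of $M$ and $M^\vee$.

**Lemma 3.2.** *Every object of $\mathcal T$ is a semisimple perverse sheaf.*

*Proof.* By induction, and by the symmetry between $\alpha$ and $-\alpha$, it is enough to treat $M*P$ for a simple perverse sheaf $P$ in $\mathcal T$.

We have $M*P=Ra_*R$, where $R=\mathcal F[1]\boxtimes P$ and $a:X\times A\to A$ is given by $a(x,y)=\alpha(x)+y$. The perverse sheaf $R$ is simple. The map $a$ is smooth and proper with connected fibers of dimension 1.

By [BBD82, 4.2.4–4.2.6], $Ra_*R$ lies in perverse degrees $-1,0,1$. Its cohomology in degrees $\pm1$ vanishes unless $R\cong a^*P'[1]$ for a perverse sheaf $P'$. Suppose $R$ has this form, and restrict it to $\{x\}\times A$ for a point $x$ of good reduction. We find that $P'$ is a translate of $P\oplus P$, which contradicts the simplicity of $R$.

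So $M*P$ is perverse. It is semisimple by the decomposition theorem. ∎

**3.3.** Thus $\mathcal T$ is a semisimple rigid abelian tensor category. By the Künneth formula, its objects have cohomology only in degree 0, and $\omega(P)=H^0(A,P)$ is an exact tensor functor. By [DM82, 1.19 and 2.11], $\omega$ is faithful and identifies $\mathcal T$ with the category of representations of an algebraic group
$$G\subset GL(\omega(M))=GL(V).$$
The group $G$ is reductive because $\mathcal T$ is semisimple.

**3.4.** If $P$ is a simple perverse sheaf, the stalk $\mathcal H^0(P)_a$ vanishes unless $P\cong\delta_a$. So for any $P$ in $\mathcal T$, the restriction map
$$\omega(P)\to\mathcal H^0(P)_a$$
is the projection onto the $\delta_a$-isotypic part. The group $G$ acts on this part by a character. For $a=0$, the map is the projection onto the coinvariants $\omega(P)_G$.

Take $P=M*M^\vee$ and $a=0$. The fiber of $(x,y)\mapsto\alpha(x)-\alpha(y)$ over 0 is the diagonal, so the restriction map is the form $b$. Consequently $h\in G$ acts on $\omega(M^\vee)=V$ by ${}^th^{-1}$, where the transpose is taken with respect to $b$.

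## 4. The group $G$

**4.1.** We first show that $G$ is not too small, and then determine it from $M*M$.

Let $B\subset A$ be the abelian subvariety generated by the differences $\alpha(x)-\alpha(x')$. Each simple object of $\mathcal T$ is supported in a coset of $B$. For an object $P$ supported in a coset, let $r(P)$ be the dimension of its stalk at the generic point of that coset.

**Lemma 4.2.** *The image of $G$ in $PGL(V)$ is infinite.*

*Proof.* We begin by finding an object with $r>0$. Choose a simple object $P$ of $\mathcal T$ whose support $Y$ has the largest possible dimension. If $Y+\alpha(X)$ had larger dimension, then $X\times Y\to Y+\alpha(X)$ would be generically finite, and $M*P$ would have a nonzero stalk at the generic point of the image. This is excluded by the choice of $P$. So $Y+\alpha(x)$ is independent of $x$, and $Y$ is a coset of $B$.

Next we claim that if $P$ is any simple object of $\mathcal T$ whose support is a coset $Y$ of $B$, then
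$$r(M*P)>N\,r(P)\qquad\text{and}\qquad r(M^\vee*P)>N\,r(P). \tag{4.2.1}$$
By symmetry it is enough to prove the first inequality.

The sheaf $P$ is the intermediate extension of a local system $\mathcal G$ of rank $r=r(P)$. A lisse sheaf on an abelian variety has Euler characteristic zero, whereas $\omega(P)\ne0$. So $\mathcal G$ does not extend to a lisse sheaf on $Y$. By purity of the branch locus, it is ramified along an irreducible divisor $D\subset Y$.

Put $Y'=Y+\alpha(X)$ and define $f:X\times Y'\to Y$ by $f(x,y)=y-\alpha(x)$. Every curve $f(X\times\{y\})$ meets $D$, since otherwise $D$ would be invariant under $B$ [Mum70, §6]. Hence the generic fiber of $X\times Y'\to Y'$ meets $f^{-1}(D)$.

Now $f$ is isomorphic to the projection $X\times Y\to Y$. So the restriction of $f^*P$ to the geometric generic fiber is, up to a shift, a middle extension sheaf $\mathcal G'$ of rank $r$ which is ramified at the points over $D$. (Passing to the geometric fiber does not change inertia groups, because it is a separable extension of the ground field followed by a purely inseparable one.) The sheaf $\mathcal G'$ is lisse at the bad points of $\mathcal F$, since these map to the generic point of $Y$. The Grothendieck–Ogg–Shafarevich formula gives
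$$r(M*P)=-\chi(\mathcal F\otimes\mathcal G')=rN+2\deg\operatorname{Cond}(\mathcal G')>rN.$$
This proves (4.2.1).

It follows that convolution with $M$ or $M^\vee$ preserves the property $r>0$. So some $(M*M^\vee)^{*m}$ has a simple summand with $r>0$.

Suppose now that $G$ has finite image in $PGL(V)$. Then the objects $(M*M^\vee)^{*m}$ have only finitely many simple summands up to isomorphism. Choose one, $P$, for which $r(P)/\dim\omega(P)$ is largest. By (4.2.1), the ratio is strictly larger for $M^\vee*M*P$, and hence for one of its simple summands. This is a contradiction. ∎

**4.3.** Consider the map $s:X^2\to A$ given by $s(x,y)=\alpha(x)+\alpha(y)$. We say that $\alpha$ satisfies condition (S) if one of the following holds.

- The point $s(x,y)$ determines the unordered pair $\{x,y\}$.
- This is true except over one point $a_0$, and $s^{-1}(a_0)$ is the graph of an involution $\sigma$ of $X$.

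We say that we are in the *self-dual case* if the second alternative holds and $\sigma^*\mathcal F\cong\mathcal F$. In this case choose the isomorphism to respect the Weil pairing. Together with $\sigma$, it induces an element $S\in O(V,b)$, and $S^2=\pm1$ by Schur's lemma. Put
$$b'(v,v')=b(v,Sv').$$
This form is nondegenerate. It is symmetric if $S^2=1$ and alternating if $S^2=-1$.

**Proposition 4.4.** *Assume condition* (S).

1. *Outside the self-dual case, $G\supset SL(V)$.*
2. *In the self-dual case, suppose $S^2=1$ and $N\ge3$. Then $G\supset SO(V,b')$ and $G$ preserves $b'$ up to scalars. If $a_0=0$, then $G\subset O(V,b')$.*

*Proof.* We have $M*M=Rs_*(\mathcal F\boxtimes\mathcal F)[2]$. Away from $a_0$, the map $s$ is the double cover $X^2\to\operatorname{Sym}^2X$ followed by a finite injective map. There $M*M$ is the intermediate extension of a local system induced from an irreducible one on a double cover. Such a local system has at most two irreducible constituents. So $M*M$ has at most two simple summands other than copies of $\delta_{a_0}$.

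By 3.4, the multiplicity of $\delta_{a_0}$ is $\dim H^2(X,\mathcal F\otimes\sigma^*\mathcal F)$. This is 1 in the self-dual case and 0 otherwise. When it is 1, the restriction map $V\otimes V\to H^2(X,\mathcal F\otimes\sigma^*\mathcal F)$ is the form $b'$. So $G$ preserves $b'$ up to scalars, and preserves it exactly if $a_0=0$.

In case 1, $\operatorname{Sym}^2V$ and $\bigwedge^2V$ are irreducible. Hence
$$\dim\operatorname{End}_G(V\otimes V^*)=\dim\operatorname{End}_G(V\otimes V)=2,$$
and $\mathfrak h=\mathfrak{sl}(V)$ is an irreducible $G$-module.

In case 2, $V\otimes V$ has at most three irreducible summands, and $\operatorname{Sym}^2V$ accounts for at least two. So $\bigwedge^2V$ is irreducible. So is $\mathfrak h=\mathfrak{so}(V,b')$, which is a twist of it by a character.

In both cases $\operatorname{Lie}G$ is a $G$-submodule of $\mathbb C\oplus\mathfrak h$. By Lemma 4.2 it is not contained in the scalars, so it contains $\mathfrak h$. ∎

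## 5. Averages of traces

**5.1.** Now suppose that $A$ and $\alpha$ are defined over $\mathbb F_q$, and write $\pi$ for the $q$-power Frobenius map of $X$ or $A$. Fix $\varepsilon=\pm1$ and an integer $r\ge1$ with $\varepsilon^r=1$. Define
$$\Sigma(n)=-\sum_x\operatorname{Tr}(Fr_{q^{nr}}|\mathcal F_x),$$
where $x$ runs over the points of $X(\mathbb F_{q^{nr}})$ satisfying
$$\sum_{i=0}^{r-1}\varepsilon^i\pi^{ni}\alpha(x)=0.$$

Number the factors of $V^{\otimes r}$ from $0$ to $r-1$. Let $h\in G$ act on the $i$th factor by $h$ if $\varepsilon^i=1$, and by ${}^th^{-1}$ if $\varepsilon^i=-1$. Let $\gamma$ be the cyclic permutation of the factors.

**Proposition 5.2.** *The operator $\gamma\circ(\phi^n)^{\otimes r}$ descends to the coinvariants $(V^{\otimes r})_G$, and*
$$\Sigma(n)=\operatorname{Tr}\big(\gamma\circ(\phi^n)^{\otimes r}\,\big|\,(V^{\otimes r})_G\big)+O(q^{-n/2}).$$
*The implied constant does not depend on $n$.*

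*Proof.* Define $s:X^r\to A$ by $s(x_0,\dots,x_{r-1})=\sum\varepsilon^i\alpha(x_i)$. Put $Z=s^{-1}(0)$ and $R=(\mathcal F[1])^{\boxtimes r}$.

Let $\Phi$ be the composite of $\pi^n$ with the cyclic permutation of the coordinates of $X^r$. It is the Frobenius map of a form of $X^r$ over $\mathbb F_{q^n}$, to which $R$ descends. It preserves $Z$, because $s\circ\Phi=\varepsilon\pi^n\circ s$.

The fixed points of $\Phi$ on $Z$ are the tuples $(x,\pi^nx,\dots,\pi^{n(r-1)}x)$ with $x$ as in 5.1. The trace of $\Phi$ on the stalk of $R$ at such a point is the trace of $Fr_{q^{nr}}$ on $\mathcal F_x[1]$. The trace formula therefore gives
$$\Sigma(n)=\sum_i(-1)^i\operatorname{Tr}(\Phi|H^i(\overline Z,R)).$$

By proper base change, $H^i(\overline Z,R)=\mathcal H^i(P)_0$, where $P=Rs_*R$ is a convolution product of copies of $M$ and $M^\vee$. These spaces do not depend on $n$. We consider three ranges of $i$.

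For $i>0$ they vanish, by Lemma 3.2.

For $i<0$ they have weights at most $i$, by [Del80]. Since $\Phi^r=\pi^{nr}$, the eigenvalues of $\Phi$ on them have absolute value at most $q^{-n/2}$.

For $i=0$, the restriction map $V^{\otimes r}=H^0(\overline X^r,R)\to H^0(\overline Z,R)$ commutes with $\Phi$. By 3.4 it is the projection onto the coinvariants. On $V^{\otimes r}$, the map $\Phi$ acts as $\gamma\circ(\phi^n)^{\otimes r}$. ∎

**5.3.** To evaluate the main term, let $U$ be a compact group acting on the factors of $V^{\otimes r}$ through representations $\rho_i$. Averaging over $U$ is a projector with the same kernel as $V^{\otimes r}\to(V^{\otimes r})_U$. So if an operator $T$ descends to the coinvariants, then
$$\operatorname{Tr}(T|(V^{\otimes r})_U)=\int_U\operatorname{Tr}\big(T\circ(\rho_0(u)\otimes\dots\otimes\rho_{r-1}(u))\big)\,du.$$
We will use this together with the identity
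$$\operatorname{Tr}\big(\gamma\circ(u_0\otimes\dots\otimes u_{r-1})\big)=\operatorname{Tr}(u_0u_1\cdots u_{r-1}).$$

## 6. The rank of $E$

**6.1.** We now prove Theorem 1.5. Take $X=C$, $A=J$, $\alpha=\iota$, and
$$F_n=\mathbb F_{q^n}(C),\qquad L_n=\mathbb F_{q^{2n}}(C),\qquad H_n=\mathbb F_{q^{2n}}(C_n).$$
Then $\eta(\mathfrak n_{F_n})=(-1)^{\deg\mathfrak n}=-1$. Also $N$ is odd and $N\ge5$.

Condition (S) holds because $g\ge2$. Indeed, two distinct effective divisors of degree 2 are linearly equivalent only if $C$ is hyperelliptic and both belong to the hyperelliptic pencil.

Let $x\in C(\mathbb F_{q^{2nm}})$, and choose $y\in J$ with $(1+\pi^n)y=\iota(x)$. The Frobenius element of $x$ in $\Gamma_n$ is
$$(\pi^{2nm}-1)y=(\pi^n-1)\sum_{j=0}^{m-1}\pi^{2nj}\iota(x)=-\sum_{i=0}^{2m-1}(-1)^i\pi^{ni}\iota(x).$$
So the Artin map of $H_n/L_n$ is $D\mapsto(\pi^n-1)[D-(\deg D)D_0]$. It kills the divisors coming from $F_n$, and thus every character of $\Gamma_n$ is dihedral.

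By (2.1.1) and orthogonality of characters,
$$\frac1{d_n}\sum_\chi\operatorname{Tr}\Theta_\chi^m=\Sigma(n)\qquad\text{with }\varepsilon=-1,\ r=2m.$$

**6.2.** Since $N$ is odd, $V$ carries no nondegenerate alternating form. So $S^2=1$ in the self-dual case, and Proposition 4.4 applies.

Put $G_1=SO(V,b')$ in the self-dual case, and $G_1=SL(V)$ otherwise. In odd dimension the group of similitudes of $b'$ is $\mathbb C^\times SO(V,b')$. So in both cases $G_1\subset G\subset\mathbb C^\times G_1$.

We also have $\phi\in\mathbb C^\times G_1$. This needs proof only in the self-dual case. There $b'$ is given by restriction to the graph of the hyperelliptic involution, which is defined over $\mathbb F_q$. Hence $\phi$ preserves $b'$ up to a scalar.

Scalars act trivially through $h\mapsto(h\otimes{}^th^{-1})^{\otimes m}$, and ${}^t\phi^{-1}=\phi$. Therefore $G$ and $G_1$ have the same coinvariants in $V^{\otimes2m}$, and $\phi^{\otimes2m}$ acts trivially on them. Let $U$ be a maximal compact subgroup of $G_1$. By Proposition 5.2 and 5.3,
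$$\lim_{n\to\infty}\frac1{d_n}\sum_\chi\operatorname{Tr}\Theta_\chi^m=\int_U\operatorname{Tr}\big((u\,{}^tu^{-1})^m\big)\,du. \tag{6.2.1}$$

If $G_1=SL(V)$, use an orthonormal basis for $b$ and take $U=SU(N)$. Then $w=u\,{}^tu^{-1}=u\bar u$ is unitary. Having 1 as a multiple eigenvalue of $w$ is a real analytic condition on the connected group $U$. It fails when $u$ is a general real rotation. So it holds only on a set of measure zero.

In the self-dual case, we may replace $S$ by $-S$ to arrange that $S\in G_1$, and we choose $U$ containing $S$. For $u\in U$ we have ${}^tu^{-1}=SuS$, so $w=(uS)^2$. This is distributed as the square of a random element of $SO(N)$. Again the eigenvalue 1 is almost surely simple.

Proposition 2.4 now gives the assertions of Theorem 1.5 over $\mathbb F_{q^{2n}}(C_n)$.

**6.3.** It remains to descend to $K_n=\mathbb F_q(C_n)$. The cyclic group $\operatorname{Gal}(H_n/K_n)$, of order $2n$, acts on $\Gamma_n$ and its characters through $\pi$.

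A character with nontrivial stabilizer is fixed by $\pi^{2n/t}$ for some prime $t$ dividing $2n$. The number of such characters equals the number of elements of $\Gamma_n$ fixed by $\pi^{2n/t}$. For $t=2$ this is at most $2^{2g}$, because $\pi^n=-1$ on $\Gamma_n$. For $t\ge3$ it is at most $|J(\mathbb F_{q^{2n/t}})|=O(q^{2gn/3})$. So only $o(d_n/n)$ characters lie in orbits which are not free.

The decomposition of $H^1(\overline C_n,\mathcal F)$ under $\Gamma_n$ factors $L(E/K_n,s)$ according to the orbits. Frobenius permutes the summands belonging to an orbit cyclically. So the free orbit of $\chi$ contributes $\det(1-q^{2n(1-s)}\Theta_\chi)$, and any orbit contributes a zero of order at most $N$. Hence
$$\operatorname{ord}_{s=1}L(E/K_n,s)=\frac1{2n}\sum_\chi e(\chi)+o(d_n/n)\sim\frac{d_n}{2n}.$$

By 6.2, there are $(1-o(1))d_n/2n$ free orbits on which $e(\chi)=1$. For each, Theorem 2.3 provides a nonzero $\chi$-eigenvector in $E(H_n)\otimes\mathbb C$. Its $2n$ conjugates over $K_n$ lie in distinct eigenspaces, so its trace to $K_n$ is nonzero. Traces coming from different orbits are linearly independent. Thus $\operatorname{Rank}E(K_n)\ge(1-o(1))d_n/2n$. The rank is at most the order of vanishing, so Theorem 1.5 is proved. ∎

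## 7. Prym towers

**7.1.** We turn to Theorem 1.6. If $\deg\mathfrak n$ is odd, it follows from Theorem 1.5 with $n$ running through the powers of 3. So assume that $\deg\mathfrak n$ is even.

By hypothesis there is a quadratic character $\eta$ of $\operatorname{Pic}(C)$ with $\eta(\mathfrak n)=-1$. It is not the character $(-1)^{\deg}$. So it defines a geometrically connected unramified double cover $X\to C$.

Let $\lambda\ne p$ be an odd prime. Let $C^*\to C$ be the pullback of multiplication by $\lambda$ on $J$, and put $X^*=X\times_CC^*$. The degree of $C^*\to C$ is odd. So $X^*$ is geometrically connected, and the character of $X^*\to C^*$ takes the value $-1$ on the conductor.

**Lemma 7.2.** *If $\lambda$ is large, then $\overline X{}^*$ has no nonconstant function of degree at most $4$.*

*Proof.* The group $\Lambda=(\mathbb Z/\lambda)^{2g}$ acts freely on $\overline X{}^*$. Suppose $f$ is such a function, and let $Y$ be the curve whose function field is generated by the $\Lambda$-translates of $f$.

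The map $\overline X{}^*\to Y$ has degree at most 4, and three translates of $f$ suffice to generate the function field of $Y$. By Castelnuovo's inequality, the genus of $Y$ is bounded by an absolute constant.

If $\lambda>4$, an element of $\Lambda$ fixing a point of $Y$ fixes the points above it. So $\Lambda$ acts freely on $Y$, and $\lambda^{2g}$ divides $2g_Y-2$. For large $\lambda$ this forces $g_Y=1$, with $\Lambda$ acting by translations. This is impossible because $2g>2$. ∎

**7.3.** Replace $X\to C$ by $X^*\to C^*$ for such a $\lambda$, and let $\sigma$ be the covering involution. Let $A$ be the Jacobian of $X$, and put $\alpha(x)=[x-\sigma x]$.

By Lemma 7.2, linearly equivalent effective divisors of degree at most 4 on $\overline X$ are equal. So $\alpha$ is injective, and $\alpha(x)+\alpha(y)$ determines the divisor $x+y-\sigma x-\sigma y$. This divisor is zero if $y=\sigma x$. Otherwise its positive part is $x+y$. Thus (S) holds with $a_0=0$.

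The sheaf $\mathcal F$ comes from $C$, so we are in the self-dual case with $S=\sigma^*$. We have $S^2=1$, and $S$ commutes with $\phi$. By Proposition 4.4, $G$ is $SO(V,b')$ or $O(V,b')$. Moreover $\phi\in O(V,b')$.

**7.4.** For odd $n$, put $F_n=\mathbb F_{q^n}(C)$ and $L_n=\mathbb F_{q^n}(X)$. The character of $L_n/F_n$ takes the value $(-1)^n=-1$ on the conductor.

Let $H_n/L_n$ be the class field of the kernel of
$$\operatorname{Pic}(X_{\mathbb F_{q^n}})\to A(\mathbb F_{q^n}),\qquad D\mapsto D-\sigma D.$$
It is a finite unramified abelian extension, and all its characters are dihedral. Its degree $h_n$ tends to infinity, because the kernel of $1-\sigma$ on $A$ has dimension $g_C<g_X$. Since norms commute with $\sigma$, we have $H_n\subset H_{3n}$.

By (2.1.1), the mean of $\operatorname{Tr}\Theta_\chi^m$ over the characters of $H_n/L_n$ is $\Sigma(n)$ with $\varepsilon=1$ and $r=m$. Let $O(N)$ be a compact form of $O(V,b')$, and put $U=G\cap O(N)$. The coset $\phi^nG$ is the same for all odd $n$, and it contains an element $u_0$ of $O(N)$. By Proposition 5.2 and 5.3,
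$$\lim_{n\ \rm odd}\Sigma(n)=\int_U\operatorname{Tr}\big((u_0u)^m\big)\,du.$$

On each component of $O(N)$, the eigenvalue 1 almost surely has multiplicity at most one. Proposition 2.4 therefore gives $\operatorname{Rank}E(H_n)\sim h_n$.

The genus of $H_n$ is at most $1+h_n(g_X-1)$. It tends to infinity by (1.1.1), because the rank does. Letting $n$ run through large powers of 3 proves Theorem 1.6. ∎

## 8. Rank bounds

**8.1.** Return to the covers $C_n$. The geometric bound (1.1.1) for the rank is $Nd_n$. Over $\mathbb F_q$ there is also the finite field version of Silverman's bound: the rank is at most $N$ times the number of Frobenius orbits on the characters of $\Gamma_n$. This follows from the factorization in 6.3, and it is asymptotic to $Nd_n/2n$.

Theorem 1.5 shows that both bounds have the correct order of magnitude in unramified abelian towers. Each is attained up to the constant factor $N$.

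**8.2.** Suppose instead that $E$ is nonisotrivial, $\deg\mathfrak n$ is even, and $C$ is not hyperelliptic. Then (6.2.1) still holds with $U=SU(N)$. But now $N$ is even, and almost surely 1 is not an eigenvalue of $u\bar u$. The first part of the proof of Proposition 2.4 gives
$$\operatorname{Rank}E(\mathbb F_{q^{2n}}(C_n))=o(d_n).$$
So over such a base, for tame $E$, the rank grows linearly along the covers $C_n$ exactly when $\deg\mathfrak n$ is odd.

**8.3.** The hypothesis of Theorem 1.6 is the limit of the method. If $\mathfrak n$ is divisible by 2 in $\operatorname{Pic}(C)$, the same holds over every unramified extension, and every sign in 2.2 is $+1$. This happens, for example, when all singular fibers have type $I_1$. In that case $\mathfrak n$ is the minimal discriminant, whose class is divisible by 12.

**Question 8.4.** *Is there a nonisotrivial elliptic curve over a function field $K$ of genus at least $2$ over $\mathbb F_q$ which has finite rank over the maximal unramified extension of $K$?*
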